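\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcoth}{arcoth}
\newcommand{\R}{\mathbb R}
\newcommand{\proofstep}[1]{\leavevmode\par\medskip\noindent\textbf{#1}\enspace}
\title{A short proof of finite-time blow-up\\for the Geng--Xue system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the blow-up theorem of S.~Liu and Z.~Yin for the
Geng--Xue and three-component Degasperis--Procesi systems, for all $s>3/2$
and $n_0\in L^1_{\rm uloc}$, including their explicit threshold and lifespan
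bound. After the nonlocal terms are rewritten, a single momentum density
controls all of them, and this density obeys a pointwise linear inequality
along characteristics. The inequality replaces a coupled system of
convolution estimates. The argument applies directly to the given solution
and uses no well-posedness theory. It yields a stronger, scale-invariant
blow-up condition with no free parameter.
\end{abstract}

\section{Introduction}

This paper concerns the formation of singularities in the Geng--Xue (GX)
system \cite{GX} on the line:
\begin{equation}\label{gx}
\begin{cases}
m_t+uvm_x+3vu_xm=0,\\
n_t+uvn_x+3uv_xn=0,\\
m=u-u_{xx},\qquad n=v-v_{xx}.
\end{cases}
\end{equation}
The system is integrable, and its peakons and shockpeakons are described by
Lundmark and Szmigielski \cite{LS}. Local well-posedness in $(H^s)^2$,
$s>3/2$, is due to Himonas and Mantzavinos \cite{HM}, and a blow-up
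criterion to Chen, Qiao, and Zhou \cite{CQZ}. S.~Liu and Yin showed that a
steep initial slope forces blow-up, first for $s>5/2$ and $u_0\in W^{1,1}$
\cite{LY1}, then for $s\ge2$ under integrability assumptions \cite{LY2},
and finally for $s>3/2$ and $n_0\in L^1_{\rm uloc}$ \cite{LY}.
We reprove the last of these results.

The choice $v=u$ in \eqref{gx} gives the Novikov equation \cite{Nov}.
The choice $v\equiv1$ gives the Degasperis--Procesi (DP) equation \cite{DP},
which has the nonlocal form
\begin{equation}\label{dp}
u_t+uu_x=-\tfrac32P_x*u^2,\qquad P(x)=\tfrac12e^{-|x|}.
\end{equation}
No derivative of $u$ occurs on the right, so the amplitude can be estimated
along characteristics regardless of the slope. This feature is a standard
tool in the study of wave breaking for DP; see Y.~Liu and Yin \cite{LY06}
and, for a recent use, Lai \cite{Lai}. Our proof starts from an analogue of
\eqref{dp} for the coupled system.

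As in \cite{LY}, we treat the three-component Degasperis--Procesi (3DP)
system
\begin{equation}\label{3dp}
\begin{cases}
\rho_t+(\rho uv)_x=0,\\
m_t+uvm_x+3vu_xm+\rho^2u=0,\\
n_t+uvn_x+3uv_xn-\rho^2v=0,\\
m=u-u_{xx},\qquad n=v-v_{xx},
\end{cases}
\end{equation}
which contains \eqref{gx} as the case $\rho\equiv0$.

\subsection{Notation}

Let $s>3/2$ and let $\bar\rho$ be a constant. A \emph{strong solution} on
$[0,T^*)$ is a real distributional solution of \eqref{3dp} with
\[
(\rho-\bar\rho,u,v)\in C([0,T^*);H^{s-1}\times(H^s)^2)
\cap C^1([0,T^*);H^{s-2}\times(H^{s-1})^2).
\]
The meaning of the products is recalled in Section~\ref{sec:prelim}.
We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\R)$.
A function $g$ belongs to $L^1_{\rm uloc}$ if
$\sup_a\int_a^{a+1}|g|<\infty$, or equivalently $\|P*|g|\|_\infty<\infty$.
Set
\[
w=uv,\qquad h=nu_x+\rho^2,\qquad
U(t)=\|u\|_\infty,\qquad V(t)=\max\{\|v\|_\infty,\|v_x\|_\infty\}.
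\]
The density used in the proof, and its size, are
\begin{equation}\label{mu}
\mu=2U|n|+|h|,\qquad Z(t)=\|P*\mu\|_\infty.
\end{equation}
A subscript $0$ marks an initial value. For a point $x_0$ with
$v_0(x_0)\ne0$, put
\[
\nu=|v_0(x_0)|,\qquad y_0=-\sgn(v_0(x_0))\,u_{0,x}(x_0).
\]

The following constants from \cite{LY} serve only to state the theorem
proved there:
\begin{gather*}
A_0=\|P*(|u_0|+|u_{0,x}|)\|_\infty,\qquad B_0=\|P*|n_0|\|_\infty,\\
N_0=\|P*|h_0-\bar\rho^2|\|_\infty,\qquad
K=(\bar\rho^2+A_0^2+B_0^2+N_0)^{1/2},
\end{gather*}
and, for $0<\theta<1$,
\[
S_\theta=\bigl(K+\tfrac53(1-\theta)\nu\bigr)^2,\qquad
T_\theta=\frac{S_\theta-K^2}{10S_\theta K^2},\qquad
d_\theta=\sqrt{S_\theta^2/4+8\theta\nu S_\theta^{3/2}}.
\]

\subsection{Main results}

\begin{theorem}[Finite-time blow-up]\label{thm:main}
Let $s>3/2$ and $\bar\rho\in\R$. Let $(\rho,u,v)$ be a strong solution of
\eqref{3dp} on $[0,T^*)$ with $n_0\in L^1_{\rm uloc}$, let $v_0(x_0)\ne0$,
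and set $\lambda=V_0Z_0/\nu$. If $\nu y_0>12\lambda$, then
\[
T^*\le\frac1{\nu y_0-3\lambda}.
\]
\end{theorem}

An elementary comparison of constants then gives \cite[Theorem~1.1]{LY}.

\begin{theorem}[Liu--Yin]\label{thm:LY}
Let $s>3/2$ and $\bar\rho\in[0,1]$, and let $T^*$ be the lifespan of the
maximal strong solution of \eqref{3dp} with data
$(\rho_0-\bar\rho,u_0,v_0)\in H^{s-1}\times(H^s)^2$,
$n_0\in L^1_{\rm uloc}$. Suppose that $v_0(x_0)\ne0$ and that, for some
$\theta\in(0,1)$,
\begin{equation}\label{LYcond}
y_0\ge\frac{S_\theta+2d_\theta\coth(d_\theta T_\theta/2)}{4\theta\nu}.
\end{equation}
Then
\[
T^*\le\tau_\theta:=\frac1{d_\theta}
\log\frac{4\theta\nu y_0-S_\theta+2d_\theta}{4\theta\nu y_0-S_\theta-2d_\theta}
\le T_\theta<\infty.
\]
\end{theorem}

\begin{remark}
Both $\nu y_0$ and $\lambda$ are unchanged by the symmetry
$(u,v)\mapsto(cu,c^{-1}v)$, $c>0$. Hence Theorem~\ref{thm:main} also
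contains the version of \eqref{LYcond} optimized over $c$ and $\theta$ in
\cite{LY}, and Example~\ref{ex} shows that it is strictly stronger.
The implicit coupled criterion of \cite{LY}, and the theorems there on norm
inflation and global existence, are not treated here.
\end{remark}

\subsection{Main ideas}

Three ingredients come from Liu and Yin \cite{LY1,LY2,LY}: the quantity
$nu_x+\rho^2$ and the cancellation in its equation, the norm
$\|P*|\cdot|\|_\infty$, and the plan of keeping $v$ away from zero on one
characteristic until a Riccati inequality takes effect, for which they
refer to \cite{MNYY}. In \cite{LY} the plan is carried out by convolving
the balance laws for $u$, $u_x$, $n$, and $h-\bar\rho^2$. This leads to
three coupled nonlinear integral inequalities for smooth solutions.
Rough solutions are then reached by mollifying the data and invoking
continuous dependence.

We use instead the identity
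\[
u_t+uvu_x=u^2v_x-P_x*(u^2n)-P*(uh),
\]
which becomes \eqref{dp} when $v\equiv1$ and $\rho\equiv0$. On the right,
the slope occurs only inside $h$. Thus $P*|u|$ and $P*|u_x|$ need not be
estimated, and the terms that remain are bounded by $U\,P*\mu$.
The growth rates of $U$ and $V$ are at most $Z$ and $2Z$.
Following the usual Lagrangian practice (see, for example, \cite{BC}), we
multiply $\mu$ by the Jacobian of the flow. The product grows at rate at
most $\frac52Z$ on each characteristic, and the a priori estimate reduces to
\[
Z(t)\le Z_0\exp\Bigl(3\int_0^tZ\Bigr).
\]
The background $\bar\rho$ plays no role. The constants leave enough room
that the Riccati equation need not be solved. Finally, the momentum
equation is a linear ODE in Lagrangian coordinates. Its solution formula
is valid for all $s>3/2$, so no approximating solutions are needed.

Section~\ref{sec:prelim} recalls two facts about Sobolev spaces.
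Section~\ref{sec:char} derives the equations along characteristics.
Both theorems are proved in Section~\ref{sec:blowup}, and
Section~\ref{sec:example} compares them on an example.

\section{Preliminaries}\label{sec:prelim}

A strong solution remains one when $s$ is lowered, so from now on
$3/2<s\le2$. Then $0\le2-s<s-1\le1$, and $H^{s-1}$ is a Banach algebra
embedded in the bounded continuous functions \cite{BCD}.
The next two lemmas are standard; the interpolation argument for the second
also appears in \cite[Section~6]{LY}.

\begin{lemma}\label{lem:product}
We have $\|bg\|_{H^{s-2}}\le C\|b\|_{H^{s-1}}\|g\|_{H^{s-2}}$.
If $g$ is also locally integrable, then $bg$ is the pointwise product.
\end{lemma}

\begin{proof}
Multiplication by $b$ is bounded on $L^2$ and $H^{s-1}$, hence on $H^{2-s}$
by interpolation and on $H^{s-2}$ by duality. For the last claim,
approximate $b$ by Schwartz functions in $H^{s-1}$, and therefore uniformly.
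\end{proof}

For $b\in H^s$ and $g\in H^{s-2}$, the product $bg_x$ means $(bg)_x-b_xg$.
This defines all terms in \eqref{3dp}, and the Leibniz expansions below
extend from smooth functions by density.

\begin{lemma}\label{lem:pullback}
Let $X$ be a $C^1$ diffeomorphism of $\R$ with $L^{-1}\le X'\le L$.
Composition with $X$ or $X^{-1}$ is bounded on $H^\sigma$, $0\le\sigma\le1$,
and
\[
\langle g^\sharp,\psi\rangle=\langle g,\psi\circ X^{-1}\rangle
\]
defines an isomorphism $g\mapsto g^\sharp$ of $H^{s-2}$, with bounds
depending only on $L$. Moreover, $(bg)^\sharp=(b\circ X)g^\sharp$ for
$b\in H^{s-1}$. If one of $g$, $g^\sharp$ is locally integrable, so is the
other, and $g^\sharp=X'\,(g\circ X)$.
\end{lemma}

\begin{proof}
Change variables for $\sigma=0,1$, interpolate, and take adjoints.
For the last claim, note that composition preserves $C^1_c$ and that a
locally integrable element of $H^{s-2}$ acts on $C^1_c$ by integration.
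\end{proof}

We shall also use $P*g=(1-\partial_x^2)^{-1}g$, $(P_x*g)_x=P*g-g$, and
$|P_x|\le P$.

\section{Equations along characteristics}\label{sec:char}

Fix a strong solution and $T<T^*$. The functions $u$, $v$, and $w$ are
$C^1$ on $[0,T]\times\R$ and are bounded together with their first
derivatives. The flow
\[
X_t=w(t,X),\qquad X(0,\xi)=\xi,
\]
therefore consists of $C^1$ diffeomorphisms. Its Jacobian $J=X_\xi$
satisfies $J_t=(w_x\circ X)J$, so $J$ and $1/J$ are bounded on
$[0,T]\times\R$. Define the material derivative by
$(D_tg)\circ X=\partial_t(g\circ X)$; for $C^1$ functions,
$D_tg=g_t+wg_x$. The equation for $n$ can be written as
\begin{equation}\label{n-cons}
n_t+(wn)_x=f,\qquad f=vh-2uv_xn.
\end{equation}

\begin{lemma}[Velocities]\label{lem:velocity}
The functions $u,u_x,v,v_x$ are $C^1$ along every characteristic, and
\begin{align}
D_tu&=u^2v_x-P_x*(u^2n)-P*(uh),\label{Du}\\
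D_tu_x&=-vu_x^2+uv_xu_x+R,\qquad R=u^2v-P*(u^2n)-P_x*(uh),\label{Dux}\\
D_tv&=wv_x-P_x*(wn)+P*f,\label{Dv}\\
D_tv_x&=wv-P*(wn)+P_x*f.\label{Dvx}
\end{align}
\end{lemma}

\begin{proof}
Apply the identity
$(1-\partial_x^2)(bg_x)=b(g-g_{xx})_x-2b_xg_{xx}-b_{xx}g_x$
with $(b,g)=(w,u)$ and with $(b,g)=(u^2,v)$. Using the equation for $m$ in
the first case, we get
\begin{align*}
(1-\partial_x^2)D_tu&=-\rho^2u-uu_x(3v+v_{xx})-(u^2)_{xx}v_x,\\
(1-\partial_x^2)(u^2v_x)&=u^2n_x-4uu_xv_{xx}-(u^2)_{xx}v_x.
\end{align*}
The difference is $-\rho^2u-3uu_xn-u^2n_x=-uh-(u^2n)_x$, which proves
\eqref{Du}. Convolving \eqref{n-cons} with $P$ gives \eqref{Dv}.

Since $v_{xx}=v-n$, differentiation of these two formulas gives
\[
(D_tu)_x=2uv_xu_x+R,\qquad (D_tv)_x=w_xv_x+wv-P*(wn)+P_x*f.
\]
By Lemma~\ref{lem:product}, both lie in $C([0,T];H^{s-1})$, so they are
bounded and continuous. For $g=u,v$ we may thus differentiate
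$g\circ X=g_0+\int_0^t(D_tg)\circ X\,d\tau$ in $\xi$:
\[
J\,(g_x\circ X)=g_{0,x}+\int_0^tJ\,\bigl((D_tg)_x\circ X\bigr)\,d\tau.
\]
Hence $g_x\circ X$ is $C^1$ in $t$ and $D_tg_x=(D_tg)_x-w_xg_x$.
This yields \eqref{Dux} and \eqref{Dvx}.
\end{proof}

\begin{lemma}[Momenta]\label{lem:momentum}
If $n_0\in L^1_{\rm uloc}$, then $n(t),h(t)\in L^1_{\rm uloc}$ for
$t\le T$. For almost every $\xi$, the functions $\tilde n=J\,(n\circ X)$
and $\tilde h=J\,(h\circ X)$ are $C^1$ in $t$, are bounded by
$C_T(1+|n_0(\xi)|)$, and satisfy
\begin{equation}\label{linear}
\tilde n_t=-2uv_x\tilde n+v\tilde h,\qquad
\tilde h_t=R\tilde n-uv_x\tilde h,
\end{equation}
with the coefficients evaluated at $(t,X(t,\xi))$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty$ and $\varphi=\psi\circ X^{-1}$. Then $\varphi$ is
$C^1$ and $D_t\varphi=0$, so testing the density equation with $\varphi$
gives $J\,(\rho\circ X)=\rho_0$. Next,
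\[
\langle n^\sharp,\psi\rangle=\int(v\varphi+v_x\varphi_x)\,dx
=\int\bigl(J\,(v\circ X)\psi+(v_x\circ X)\psi'\bigr)\,d\xi.
\]
By \eqref{Dv} and \eqref{Dvx}, the time derivative of this expression is
\[
\langle w_xv+D_tv-(D_tv_x)_x,\varphi\rangle=\langle f,\varphi\rangle.
\]
Since $f=(vu_x-2uv_x)n+\rho^2v$, we obtain, in distributions,
\begin{equation}\label{n-ode}
n^\sharp(t)=n_0+\int_0^t(kn^\sharp+q)\,d\tau,\qquad
k=(vu_x-2uv_x)\circ X,\quad q=J\,\bigl((\rho^2v)\circ X\bigr).
\end{equation}
The functions $k$ and $q$ are bounded and continuous. By
Lemma~\ref{lem:pullback}, $k$, $q$, and $n^\sharp$ are bounded on $[0,T]$
in $H^{s-1}$, $L^2$, and $H^{s-2}$, respectively. The function
\begin{equation}\label{n-formula}
e^{\int_0^tk}\,n_0+\int_0^te^{\int_\tau^tk}\,q(\tau)\,d\tau
\end{equation}
also solves \eqref{n-ode}, and it is bounded in $H^{s-2}$ because
$e^{\int_0^tk}-1$ is bounded in the algebra $H^{s-1}$. By
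Lemma~\ref{lem:product} and Gronwall's inequality in $H^{s-2}$, it equals
$n^\sharp$. Thus $n$ is locally integrable and $\tilde n$ is given by
\eqref{n-formula}. Since $\tilde h=\tilde n\,(u_x\circ X)+\rho_0^2/J$, the
bounds, the regularity statements, and the first equation in
\eqref{linear} follow. Finally, \eqref{Dux} gives
\[
\tilde h_t=(v\tilde h-2uv_x\tilde n)u_x+\tilde n(-vu_x^2+uv_xu_x+R)
-(vu_x+uv_x)\frac{\rho_0^2}J=R\tilde n-uv_x\tilde h.\qedhere
\]
\end{proof}

\section{Blow-up}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $M=2U|\tilde n|+|\tilde h|=J\,(\mu\circ X)$, so that
\begin{equation}\label{Z-lag}
Z(t)=\sup_x\int P(x-X(t,\xi))M(t,\xi)\,d\xi.
\end{equation}
By Lemma~\ref{lem:momentum}, $Z$ is locally bounded on $[0,T^*)$, and it is
measurable as a supremum of continuous functions. Let
$\gamma(t)=\int_0^tZ$.

\proofstep{Step 1. The velocities.}
Since $|v|,|v_x|\le P*|n|$, we have
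\begin{equation}\label{UV}
2UV\le Z.
\end{equation}
The same bound, the inequality $|f|\le V\mu$, and Lemma~\ref{lem:velocity}
give
\begin{equation}\label{rates}
\begin{aligned}
|D_tu|,\ |R|&\le P*(2U^2|n|+U|h|)\le ZU,\\
|D_tv|,\ |D_tv_x|&\le P*(2UV|n|+V\mu)\le2ZV.
\end{aligned}
\end{equation}
Integrate along characteristics and take suprema. We find that $U$ is
locally Lipschitz with $U'\le ZU$ almost everywhere, and Gronwall's
inequality gives
\begin{equation}\label{growth}
U\le U_0e^\gamma,\qquad V\le V_0e^{2\gamma},\qquad
|v\circ X-v_0|\le V_0(e^{2\gamma}-1).
\end{equation}

\proofstep{Step 2. The density.}
For almost every $\xi$, $M$ is locally Lipschitz in $t$, and
\eqref{linear}, \eqref{UV}, and \eqref{rates} yield
\begin{align*}
M_t&\le2ZU|\tilde n|+2U\bigl(Z|\tilde n|+V|\tilde h|\bigr)
+ZU|\tilde n|+\tfrac12Z|\tilde h|\\
&\le5ZU|\tilde n|+\tfrac32Z|\tilde h|\le\tfrac52ZM.
\end{align*}
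Hence $M\le e^{5\gamma/2}\mu_0$. Also $|X-\xi|\le\gamma/2$ by \eqref{UV},
so $P(x-X)\le e^{\gamma/2}P(x-\xi)$. Inserting both bounds in
\eqref{Z-lag}, we obtain
\[
Z\le Z_0e^{3\gamma}.
\]
This says that $(e^{-3\gamma})'\ge-3Z_0$, and therefore
$e^{-3\gamma}\ge1-3Z_0t$. For $t<T^*$ with $9Z_0t\le1$, it follows that
\begin{equation}\label{apriori}
Z\le\tfrac32Z_0,\qquad
e^{2\gamma}\le(1-3Z_0t)^{-2/3}\le1+3Z_0t\le\tfrac43.
\end{equation}
Here $(1-r)^{-2/3}\le1+r$ on $[0,\frac13]$ by convexity, since
$(\frac32)^2<(\frac43)^3$.

\proofstep{Step 3. The slope.}
Let $Y(t)=-v_0(x_0)\,u_x(t,X(t,x_0))$. Then $Y_0=\nu y_0>12\lambda$.
In particular $u_0\not\equiv0$, and $\lambda\ge Z_0\ge2U_0V_0>0$.
Suppose that $T^*>t_1:=(Y_0-3\lambda)^{-1}$. Since
\[
t_1<\frac4{3Y_0}<\frac1{9\lambda}\le\frac1{9Z_0},
\]
the bounds \eqref{UV}--\eqref{apriori} hold on $[0,t_1]$. Along $X(t,x_0)$
they give
\[
\frac v{v_0(x_0)}\ge1-3\lambda t,\qquad |uv_x|\le\tfrac34\lambda,\qquad
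\nu|R|\le2U_0V_0Z_0\le\lambda^2.
\]
At any time when $Y\ge Y_0$, we have
$\frac34\lambda Y+\lambda^2\le\lambda Y\le\lambda Y^2/Y_0$, and so
\eqref{Dux} implies
\[
Y'=\frac v{v_0(x_0)}Y^2+uv_xY-v_0(x_0)R
\ge\Bigl(1-3\lambda t-\frac\lambda{Y_0}\Bigr)Y^2>0.
\]
Thus $Y\ge Y_0$ on all of $[0,t_1]$. Divide by $Y^2$, integrate, and use
$\frac32t_1<2/Y_0$:
\[
\frac1{Y_0}>\frac1{Y_0}-\frac1{Y(t_1)}
\ge t_1\Bigl(1-\frac32\lambda t_1-\frac\lambda{Y_0}\Bigr)
\ge t_1\Bigl(1-\frac{3\lambda}{Y_0}\Bigr)=\frac1{Y_0}.
\]
This contradiction proves that $T^*\le t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
The identity $u_0=P*u_0-P_x*u_{0,x}$ gives $U_0\le A_0$. Moreover,
$V_0\le B_0\le K$ and $Z_0\le2A_0B_0+N_0+\bar\rho^2\le K^2$. Hence
$\lambda\le K^3/\nu$.

Put $z=(4\theta\nu y_0-S_\theta)/(2d_\theta)$. Condition \eqref{LYcond}
reads $z\ge\coth(d_\theta T_\theta/2)$. So $z>1$ and
$\tau_\theta=(2/d_\theta)\arcoth z\le T_\theta$. Using $\arcoth z>1/z$, and
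$1-(1+r)^{-2}\le2r$ with $r=5(1-\theta)\nu/(3K)$, we find
\[
0<\frac1{\theta\nu y_0}<\tau_\theta\le T_\theta
=\frac{1-(1+r)^{-2}}{10K^2}\le\frac{(1-\theta)\nu}{3K^3}.
\]
Consequently,
\begin{equation}\label{compare}
3\lambda\le\frac{3K^3}\nu<\theta(1-\theta)\,\nu y_0.
\end{equation}
Since $\theta(1-\theta)\le\min\{\frac14,1-\theta\}$, we have
$\nu y_0>12\lambda$ and $\nu y_0-3\lambda>\theta\nu y_0$.
Theorem~\ref{thm:main} now gives $T^*<(\theta\nu y_0)^{-1}<\tau_\theta$.
\end{proof}

\section{An example}\label{sec:example}

Because $A_0$ does not enter Theorem~\ref{thm:main}, that theorem covers
some rapidly oscillating data to which Theorem~\ref{thm:LY} does not apply.

\begin{example}[Blow-up with an oscillating velocity]\label{ex}
Let $\rho_0=\bar\rho=0$ and $v_0=P*n_0$, where $n_0\in C_c^\infty((2,3))$
is nonnegative and nonzero. Choose $\chi\in C_c^\infty((-2,2))$ with
$0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and set
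\[
u_0(x)=-\chi(x)\sin(jx),\qquad x_0=0.
\]
Then $h_0=0$, $U_0\le1$, and $y_0=j$, while $\nu>0$ and $V_0$ do not depend
on $j$. Thus $\lambda$ stays bounded, and Theorem~\ref{thm:main} gives
$T^*\le(\nu j)^{-1}+O(j^{-2})$ as $j\to\infty$.

On the other hand, \eqref{compare} and $K^3\ge A_0B_0^2\ge A_0\nu^2$ show
that \eqref{LYcond}, at any point and for any $\theta$, requires
$\|u_{0,x}\|_\infty>12A_0$. This requirement is unchanged by the scaling
$(u,v)\mapsto(cu,c^{-1}v)$. It fails for large $j$, because
$\|u_{0,x}\|_\infty=j+O(1)$ and
\[
\frac{A_0}j\ge\int_0^1e^{-x}|\cos(jx)|\,dx
\longrightarrow\frac2\pi(1-e^{-1})>\frac13.
\]
\end{example}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin.
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}.
Springer, Heidelberg, 2011.
\bibitem{BC} A. Bressan and A. Constantin. Global conservative solutions of
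the Camassa--Holm equation. \emph{Arch. Ration. Mech. Anal.},
183(2):215--239, 2007.
\bibitem{CQZ} R. Chen, Z. Qiao, and S. Zhou. Persistence properties and
wave-breaking criteria for the Geng--Xue system.
\emph{Math. Methods Appl. Sci.}, 42(18):6999--7010, 2019.
\bibitem{DP} A. Degasperis and M. Procesi. Asymptotic integrability.
In \emph{Symmetry and Perturbation Theory}. World Sci. Publ., 1999.
\bibitem{GX} X. Geng and B. Xue. An extension of integrable peakon
equations with cubic nonlinearity. \emph{Nonlinearity}, 22(8):1847--1856,
2009.
\bibitem{HM} A. A. Himonas and D. Mantzavinos. The initial value problem
for a Novikov system. \emph{J. Math. Phys.}, 57(7):071503, 2016.
\bibitem{Lai} C. Lai. Simple wave-breaking criteria for a generalized
Degasperis--Procesi equation. arXiv:2612.27723, 2026.
\bibitem{LY1} S. Liu and Z. Yin. Blow-up phemomenon for the Geng--Xue
system and related models. arXiv:2601.21295, 2026.
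\bibitem{LY2} S. Liu and Z. Yin. Finite-time blow-up for the Geng--Xue
system with an application to the three-component Degasperis--Procesi
system. arXiv:2603.22952, 2026.
\bibitem{LY} S. Liu and Z. Yin. Blow-up, critical norm inflation, and
global existence for the Geng--Xue system. arXiv:2610.34267, 2026.
\bibitem{LY06} Y. Liu and Z. Yin. Global existence and blow-up phenomena
for the Degasperis--Procesi equation. \emph{Comm. Math. Phys.},
267:801--820, 2006.
\bibitem{LS} H. Lundmark and J. Szmigielski. Dynamics of interlacing
peakons (and shockpeakons) in the Geng--Xue equation.
\emph{J. Integrable Syst.}, 2(1):xyw014, 2017.
\bibitem{MNYY} Z. Meng, Y. Nie, W. Ye, and Z. Yin. Global well-posedness,
blow-up phenomenon and ill-posedness for the hyperbolic Keller--Segel
equations. \emph{J. Differential Equations}, 413:828--850, 2024.
\bibitem{Nov} V. Novikov. Generalizations of the Camassa--Holm equation.
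\emph{J. Phys. A}, 42(34):342002, 2009.
\end{thebibliography}
\end{document}
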